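\documentclass[reqno,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\Re{\operatorname{Re}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\def\Ch{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\wfirst}{w_{\mathrm{first}}}
\newcommand{\wlast}{w_{\mathrm{last}}}

\title[Zeta Function at Zero via Crofton's Formula]
{Zeta Function at Zero via Crofton's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hadfield proved that the Ruelle zeta function of a negatively curved oriented surface with strictly convex boundary and Euler characteristic $\chi<0$ vanishes at zero to order $1-\chi$. We give a short proof without microlocal analysis. The zeta function is written as a Fredholm determinant over the fundamental group, and Crofton's formula expresses its leading coefficient through a Gram determinant of intersection numbers.
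\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a compact connected oriented surface of negative curvature. Its Ruelle zeta function is defined for $\Re\lambda\gg1$ by
\[
\zeta_R(\lambda):=\prod_{\gamma^\#}\left(1-e^{-\lambda T_\gamma^\#}\right),
\]
where $\gamma^\#$ runs over the oriented primitive closed geodesics and $T_\gamma^\#$ is the length of $\gamma^\#$. When $\Sigma$ is closed, the continuation of $\zeta_R$ vanishes at the origin to order $-\chi(\Sigma)$. See Fried \cite{Fri86} for constant curvature and Dyatlov and Zworski \cite{DZ17} for variable curvature.

Suppose from now on that $\partial\Sigma$ is non-empty and strictly convex, and that $\chi(\Sigma)<0$. In constant curvature the order of vanishing is $1-\chi(\Sigma)$ \cite{PP01,BJP05,GG07}, and Guillarmou and Guillop\'e \cite{GG07} related the leading coefficient to the determinant of the Dirichlet-to-Neumann map. In variable curvature, Dyatlov and Guillarmou \cite{DG16} continued $\zeta_R$ meromorphically to $\C$, and Hadfield \cite{Had18} used their theory to show that the order is still $1-\chi(\Sigma)$.

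We give a more elementary proof of Hadfield's theorem, including the continuation of $\zeta_R$ past the origin. The proof also yields the leading coefficient, which was left open in \cite{Had18}. Call a geodesic arc running from $\partial\Sigma$ to $\partial\Sigma$ a \emph{chord}. The set $\Ch$ of oriented chords carries the Liouville measure $d\mu:=\frac14\sin\theta\,d\theta\,dt$, where $t$ is the arclength coordinate of the initial point and $\theta\in(0,\pi)$ is the angle made there with $\partial\Sigma$. The group $\pi_1(\Sigma)$ is free on $m:=1-\chi(\Sigma)$ generators $a_1,\dots,a_m$. Let $I_j(c)$ be the algebraic intersection number of the chord $c$ with the loop $a_j$, and define the $m\times m$ matrix
\[
G_{ij}:=\int_{\Ch}I_i(c)\,I_j(c)\,d\mu(c).
\]

\begin{theorem}
Suppose that the compact connected oriented surface $(\Sigma,g)$ has negative curvature, non-empty strictly convex boundary, and $\chi(\Sigma)<0$. Then $\zeta_R$ extends holomorphically to a half-plane $\Re\lambda>-\varepsilon$ with $\varepsilon>0$, and vanishes at $\lambda=0$ to order exactly $m=1-\chi(\Sigma)$. More precisely, $G$ is positive definite and
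\[
\zeta_R(\lambda)=\chi(\Sigma)\det(G)\,(2\lambda)^m+O(\lambda^{m+1}).
\]
\end{theorem}

The method is as follows. We let a transfer operator act on functions of reduced words in the $a_j$. The Leibniz rule splits it into a weighted shift of spectral radius less than one and a nuclear operator, and this exhibits $\zeta_R$ as a Fredholm determinant. At $\lambda=0$ the determinant reduces to that of a $2m\times2m$ matrix whose kernel has dimension $m$. It remains to see that the first variation in $\lambda$ is non-degenerate on this kernel. Crofton's formula writes length as an integral of squares, and as a result the first variation is the Gram matrix $G$. Beyond textbook facts, we quote only the exponential rate of escape of geodesics, which is also used in \cite{Had18}.

\begin{remark}
The proof in \cite{Had18} takes from \cite{DG16} the continuation of the resolvent of the flow on forms, the description of resonant states by wavefront sets, and the equality of multiplicities of zeros and resonances. It then matches resonant one-forms with relative cohomology by a parametrix construction, and excludes Jordan blocks by a semiclassical estimate. None of these steps is needed here. On the other hand, we do not describe the resonant states, and we continue $\zeta_R$ only to a half-plane.
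\end{remark}

Several ingredients have a history. Morita \cite{Mor07} used symbolic dynamics to reach the origin for zeta functions of planar open billiards. Transfer operators on finite words appear in work of Lalley \cite{Lal89}. Our determinant is modelled on the kneading determinants of Baladi and Ruelle \cite{BR96} and the regularised determinants of Rugh \cite{Rug99}. The matrix at $\lambda=0$ is the one which computes the Ihara zeta function of a bouquet of circles, and the formula in the Theorem is an analogue of Hashimoto's formula for finite graphs \cite{Has90}, in which the number of spanning trees stands in place of $\det G$. A different link with Ihara zeta functions, through degenerating Schottky groups, is found in \cite{LMPT}. Crofton's formula was applied to the length spectrum by Otal \cite{Ota90}, and Robertson \cite{Rob98} used it to write hyperbolic distance as the square of a Hilbert space distance.

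\section{Notation}

\subsection{Geometry}

By strict convexity, a chord meets $\partial\Sigma$ only at its endpoints and does so transversally. Hence the initial conditions of chords form an open subset of the incoming boundary of $M:=S^*\Sigma$, on which the chord varies continuously. We identify $\Ch$ with this set. Then $\mu=\frac14|d\alpha|$, where $\alpha$ is the contact form of $M$. The length of a chord $c$ is denoted $\tau(c)$.

By the Cartan--Hadamard theorem \cite[Chapter II.4]{BH99}, any two points of the universal cover $\widetilde\Sigma$ are joined by a unique geodesic, and its length is their distance. A lift $\tilde c$ of a chord is therefore an embedded arc, which divides $\widetilde\Sigma$ into a left and a right side. A geodesic segment with endpoints off $\tilde c$ crosses $\tilde c$ exactly once if the endpoints lie on opposite sides, and misses it otherwise.

\subsection{Topology}

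Let $F:=\pi_1(\Sigma)$ act on $\widetilde\Sigma$, and write its elements as reduced words in the letters $a_j^{\pm1}$. The symbols $a,b$ always denote letters, $\varnothing$ is the empty word, and $W:=F\setminus\{\varnothing\}$. A word $w\in W$ has length $|w|$, first letter $\wfirst$ and last letter $\wlast$. Deleting the first letter gives $\sigma w$, and deleting the last gives $w^-$. We say that a product $vw$ is reduced if no cancellation occurs in it.

Fix an interior point $o\in\widetilde\Sigma$ and set
\[
\ell(w):=d(o,wo),\qquad r(w):=\ell(w)-\ell(\sigma w),\qquad R:=\max_a\ell(a).
\]
The triangle inequality gives $|r|\le R$, and the \v{S}varc--Milnor lemma \cite[Chapter I.8]{BH99} gives
\begin{equation}\label{eq:milnor}
|w|\le C(1+\ell(w)).
\end{equation}
Oriented closed geodesics correspond bijectively to non-trivial conjugacy classes in $F$, that is, to cyclically reduced words $v\in W$ up to cyclic permutation. The geodesic corresponding to $v$ has length
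\[
T_v=\lim_{k\to\infty}\ell(v^k)/k\ge|v|/C.
\]

\subsection{Dynamics}

Let $V(t)$ be the volume, with respect to $|\alpha\wedge d\alpha|$, of the set of points of $M$ whose trajectories stay in $M$ during $[0,t]$. When the boundary is strictly convex and the trapped set is hyperbolic, as it is in negative curvature, one has
\[
\limsup_{t\to\infty}\tfrac1t\log V(t)<0.
\]
This is \cite[Proposition 2.4]{Gui17}, where it is deduced from results of Bowen, Ruelle and Young. We draw two consequences.

First, flowing the initial conditions of the chords with $\tau\ge t+1$ for one unit of time sweeps out a volume $4\mu(\tau\ge t+1)\le V(t)$. As $\mu$ is finite, there is $\delta>0$ with
\begin{equation}\label{eq:escape}
\int_\Ch e^{\delta\tau}\,d\mu<\infty.
\end{equation}

Second, Crofton's formula holds with chords alone: for a geodesic arc $\beta$ in the interior of $\Sigma$,
\begin{equation}\label{eq:crofton}
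\operatorname{length}(\beta)=\int_\Ch\#\{(s,t):\beta(s)=c(t)\}\,d\mu(c).
\end{equation}
Indeed, the directions along $\beta$ which are not tangent to it form an immersed surface in $M$, transverse to the flow, whose $|d\alpha|$-area is $\iint|\sin\theta|\,d\theta\,ds=4\operatorname{length}(\beta)$. Since $V(t)\to0$, almost all of these directions lie on chords. Flowing them back to the boundary preserves $d\alpha$ and covers each chord once for every crossing.

\section{Zeta function and Fredholm determinants}\label{sec:determinant}

\subsection{Functions of words}

Extend every function $f:W\to\C$ by $f(\varnothing):=0$, and for $w\in W$ put
\[
\nabla f(w):=f(w)-f(w^-).
\]
Let $e_w$ be the indicator function of the set of words beginning with $w$, so that $\nabla e_w$ is the indicator function of $\{w\}$. Set $h_j:=e_{a_j}-e_{a_j^{-1}}$. The following lemma is proved in Section~\ref{sec:crossings} by counting crossings.

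\begin{lemma}\label{lem:crossings}
There is $\rho>1$ such that $\sum_{w\in W}\rho^{|w|}|\nabla r(w)|<\infty$. The integrals $G_{ij}$ converge, $G$ is positive definite, and
\begin{equation}\label{eq:gram}
\sum_{w\in W}h_i(\wfirst)\,h_j(\wlast)\,\nabla r(w)=2G_{ij}.
\end{equation}
\end{lemma}

With this $\rho$, let $\B$ be the Banach space of functions $f:W\to\C$ for which
\[
\|f\|:=\sum_{w\in W}\rho^{|w|}|\nabla f(w)|<\infty.
\]
Thus $r\in\B$. The expansion $f=\sum_w\nabla f(w)\,e_w$ identifies $\B$ with a weighted $\ell^1$ space. Telescoping gives
\begin{equation}\label{eq:variation}
|f(u)|\le\|f\|,\qquad |f(uw)-f(u)|\le\rho^{-|u|}\|f\|\quad\text{if $uw$ is reduced.}
\end{equation}
If $vw$ is reduced and $|v|=n$, then
\begin{equation}\label{eq:birkhoff}
\ell(vw)-\ell(w)=\sum_{j=0}^{n-1}r\big((\sigma^jv)w\big).
\end{equation}
By \eqref{eq:variation}, this differs from $\sum_{j<n}r(\sigma^jv)=\ell(v)\ge0$ by at most $C_0:=\|r\|/(\rho-1)$. Hence
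\begin{equation}\label{eq:bounds}
-C_0\le\ell(vw)-\ell(w)\le nR.
\end{equation}

We use the classical Fredholm theory on $\ell^1$ \cite{Gro56,GGK00}. An operator is \emph{nuclear} if it is a sum of rank one operators with summable norms. Nuclear operators form a Banach ideal, to which $\tr A$ and $\det(I+A)$ extend continuously from the operators of finite rank. The trace is cyclic and equals the absolutely convergent sum of the diagonal entries, here $\sum_w\nabla(Ae_w)(w)$. The determinant is multiplicative. It is holomorphic in holomorphic families, with $\partial\log\det(I+A)=\tr((I+A)^{-1}\partial A)$ wherever $I+A$ is invertible.

\subsection{Transfer operator}

For $v,w\in W$ let $q_v(w):=e^{-\lambda(\ell(vw)-\ell(w))}$ if $vw$ is reduced, and $q_v(w):=0$ otherwise. The transfer operator $L=L(\lambda)$ and its powers are given by
\[
Lf(w):=\sum_aq_a(w)f(aw),\qquad L^nf(w)=\sum_{|v|=n}q_v(w)f(vw).
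\]
The Leibniz rule reads
\[
\nabla(Lf)(w)=\sum_aq_a(w)\,\nabla f(aw)+\sum_a\nabla q_a(w)\,f(aw^-),
\]
where only letters with $aw$ reduced contribute. Accordingly $L=S+K$, where
\[
Se_a:=0,\qquad Se_{aw}:=q_a(w)\,e_w,\qquad Kf:=\sum_{a,w}\nabla q_a(w)\,f(aw^-)\,e_w,
\]
with $w\in W$ and $aw$ reduced.

\begin{lemma}\label{lem:split}
On $\B$, the family $S(\lambda)$ is entire in the operator norm and $K(\lambda)$ is entire in the nuclear norm. With $\varepsilon:=R^{-1}\log\rho$, the spectral radius of $S(\lambda)$ is less than $1$ for $\Re\lambda>-\varepsilon$.
\end{lemma}

\begin{proof}
For reduced $aw$ we have $q_a(w)=e^{-\lambda r(aw)}$. As $r$ is bounded, $S$ is entire. If moreover $|w|\ge2$, then
\[
|\nabla q_a(w)|\le|\lambda|e^{R|\lambda|}\,|\nabla r(aw)|.
\]
Since $r\in\B$ and $|f(aw^-)|\le\|f\|$, the rank one operators defining $K$ have summable norms, locally uniformly in $\lambda$. Finally, $S^n$ annihilates $e_u$ for $|u|\le n$, and sends $e_{vw}$ to $q_v(w)e_w$ when $|v|=n$ and $vw$ is reduced. By \eqref{eq:bounds},
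\[
\|S^n\|\le\rho^{-n}\max\big(e^{C_0\Re\lambda},e^{-nR\Re\lambda}\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:trace}
Let $Z_n$ be the set of cyclically reduced words of length $n\ge1$. Then
\[
\tr(L^n-S^n)=\sum_{v\in Z_n}e^{-\lambda T_v}.
\]
\end{lemma}

\begin{proof}
The operator $L^n-S^n$ is nuclear, and the diagonal entries of $S^n$ vanish. If $v\in W$ and $vw$ is reduced, then $vw$ and $vw^-$ have the same first $|w|$ letters. The diagonal entries of $L^n$ are therefore
\[
\nabla(L^ne_w)(w)=\sum_{|v|=n}\nabla q_v(w)\,e_w(vw).
\]
Now $vw$ is reduced and begins with $w$ exactly when $v\in Z_n$ and $w$ is an initial segment of $vvv\cdots$. So the sum of the diagonal entries over $|w|\le kn$ telescopes to $\sum_{v\in Z_n}q_v(v^k)$. By \eqref{eq:birkhoff} and \eqref{eq:variation}, the sequence $\ell(v^{k+1})-\ell(v^k)$ converges as $k\to\infty$. Its limit equals that of its Ces\`aro means, which is $T_v$. Hence $q_v(v^k)\to e^{-\lambda T_v}$.
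\end{proof}

\subsection{Determinant}

\begin{proposition}\label{prop:det}
The zeta function extends holomorphically to $\Re\lambda>-\varepsilon$, where
\[
\zeta_R(\lambda)=\det U(\lambda),\qquad U:=I-(I-S)^{-1}K=(I-S)^{-1}(I-L).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:split}, $\det U$ is holomorphic in this half-plane, so it suffices to prove the identity for a fixed $\lambda$ with $\Re\lambda\gg1$. For small $z\in\C$ and $t\in[0,1]$,
\begin{align*}
\partial_t\log\det\big(I-tz(I-zS)^{-1}K\big)
&=-z\tr\big((I-z(S+tK))^{-1}K\big)\\
&=-\sum_{n\ge1}\frac{z^n}n\,\partial_t\tr\big((S+tK)^n-S^n\big).
\end{align*}
Integrating in $t$ and applying Lemma~\ref{lem:trace} gives
\[
\det\big(I-z(I-zS)^{-1}K\big)=\exp\Big(-\sum_{n\ge1}\frac{z^n}n\sum_{v\in Z_n}e^{-\lambda T_v}\Big).
\]
Both sides are holomorphic in a disc of radius greater than $1$: the left by Lemma~\ref{lem:split}, and the right because $T_v\ge|v|/C$. We may thus set $z=1$. If $\gamma^\#$ is represented by a word of $Z_n$, then its $k$-th iterate is represented by exactly $n$ words of $Z_{kn}$. The right side is therefore
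\[
\exp\Big(-\sum_{\gamma^\#}\sum_{k\ge1}\frac1ke^{-k\lambda T_\gamma^\#}\Big)=\zeta_R(\lambda).\qedhere
\]
\end{proof}

\section{Identification of the leading coefficient}

We now deduce the Theorem. A subscript $0$ on an operator indicates its value at $\lambda=0$.

\subsection{Kernel at zero}

At $\lambda=0$ we have $q_a=\sum_{b\ne a^{-1}}e_b$, and so
\[
K_0e_a=\sum_be_b-e_{a^{-1}},\qquad K_0e_w=0\quad\text{for }|w|\ge2.
\]
In particular $S_0K_0=0$, whence $U_0=I-K_0$. This operator preserves the decomposition $\B=E_-\oplus E_+\oplus E'$, in which $E_\pm$ has basis $e_{a_j}\pm e_{a_j^{-1}}$ and $E'$ is the closed span of the $e_w$ with $|w|\ge2$. It vanishes on $E_-$ and is the identity on $E'$. On $E_+$ its matrix is $2(I-J)$, where $J$ is the $m\times m$ matrix of ones, and
\[
\det\big(2(I-J)\big)=2^m(1-m)=2^m\chi(\Sigma).
\]

Let $P$ be the projection onto $E_-$ along $E_+\oplus E'$. Since $U_0P=0$, Proposition~\ref{prop:det} gives, as $\lambda\to0$,
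\[
\lambda^{-m}\zeta_R(\lambda)=\det\big(U(\lambda)(I-P+\lambda^{-1}P)\big)\longrightarrow\det\big(U_0+U'(0)P\big).
\]
The last operator differs from $I$ by an operator of finite rank. It is block triangular, because it agrees with $U_0$ on $E_+\oplus E'$. Therefore
\begin{equation}\label{eq:limit}
\lim_{\lambda\to0}\lambda^{-m}\zeta_R(\lambda)=2^m\chi(\Sigma)\det\big(PU'(0)|_{E_-}\big).
\end{equation}

\subsection{First variation}

The functions $h_i$ form a basis of $E_-$ and satisfy $L_0h_i=h_i$. Differentiating $Uh_i=(I-S)^{-1}(I-L)h_i$ and using $L(\lambda)h_i=L_0(e^{-\lambda r}h_i)$, we find
\[
U'(0)h_i=(I-S_0)^{-1}L_0(rh_i).
\]
As $h_i$ depends only on the first letter of a word,
\[
rh_i=\sum_{w\in W}h_i(\wfirst)\,\nabla r(w)\,e_w.
\]
If $|w|\ge2$, then $(I-S_0)^{-1}L_0e_w=e_{\sigma w}+e_{\sigma^2w}+\dots+e_{\wlast}$, and $P$ annihilates every term but the last. If $|w|=1$, then $(I-S_0)^{-1}L_0e_w=K_0e_w$, and $PK_0=P$. In both cases
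\[
P(I-S_0)^{-1}L_0e_w=Pe_{\wlast}=\frac12\sum_jh_j(\wlast)\,h_j.
\]
Combining the last three displays with \eqref{eq:gram} gives
\[
PU'(0)h_i=\sum_jG_{ij}h_j.
\]
The limit \eqref{eq:limit} is thus $2^m\chi(\Sigma)\det G$. It is non-zero because $\chi(\Sigma)<0$ and $G$ is positive definite. This proves the Theorem, given Lemma~\ref{lem:crossings}.

\section{Counting crossings}\label{sec:crossings}

It remains to prove Lemma~\ref{lem:crossings}.

\subsection{Length as an integral of squares}

Discard the null set of chords passing through the image of $o$ in $\Sigma$. For each remaining chord $c$ choose a lift $\tilde c$. For $p\in F$, let $s_c(p)$ be $1$ or $0$ according as $po$ lies to the left or to the right of $\tilde c$, and write $[p,p']:=s_c(p')-s_c(p)$.

The segment from $o$ to $wo$ projects to a geodesic loop of length $\ell(w)$. The crossings of this loop with $c$ correspond to those $p\in F$ for which the segment from $po$ to $pwo$ crosses $\tilde c$, and the sign of such a crossing is $[p,pw]$. With Crofton's formula \eqref{eq:crofton}, this gives
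\begin{equation}\label{eq:squares}
I_j(c)=\sum_{p\in F}[p,pa_j],\qquad \ell(w)=\int_\Ch\sum_{p\in F}[p,pw]^2\,d\mu.
\end{equation}
These sums have finitely many non-zero terms and do not depend on the lift.

For $|w|\ge2$ we have
\[
\nabla r(w)=\ell(w)-\ell(\sigma w)-\ell(w^-)+\ell(\sigma w^-).
\]
Insert \eqref{eq:squares}, replacing $p$ by $p\wfirst$ in the second and fourth terms. The identity
\[
(x+y+z)^2-(y+z)^2-(x+y)^2+y^2=2xz,
\]
with $x=[p,p\wfirst]$, $y=[p\wfirst,pw^-]$ and $z=[pw^-,pw]$, yields the first line of
\begin{equation}\label{eq:second}
\begin{aligned}
\nabla r(w)&=2\int_\Ch\sum_p[p,p\wfirst]\,[pw^-,pw]\,d\mu\qquad(|w|\ge2),\\
\nabla r(a)&=\int_\Ch\sum_p[p,pa]^2\,d\mu.
\end{aligned}
\end{equation}
The second line holds because $\nabla r(a)=\ell(a)$.

We read \eqref{eq:second} in the Cayley tree of $F$, whose edges are the unordered pairs $\{p,pa\}$. A pair $(p,w)$ describes the path from $p$ to $pw$. Taking the first and last edge is a bijection from the paths with $|w|\ge2$ to the ordered pairs of distinct edges, while the paths with $|w|=1$ run over each edge twice. So when \eqref{eq:second} is summed over $w$, \emph{every ordered pair of edges, distinct or not, occurs with total weight $2$.}

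\subsection{Summability}

Say that $c$ \emph{cuts} the edge $\{p,pa\}$ if $[p,pa]\ne0$. Then $po$ and $pao$ lie within distance $R$ of $\tilde c$. The $R$-neighbourhood of $\tilde c$ is covered by at most $1+\tau(c)$ balls of radius $R+1$, each containing a bounded number of points of the orbit $Fo$. Hence $c$ cuts at most $C_1(1+\tau(c))$ edges, with $C_1$ independent of $c$.

If $c$ cuts the first and last edges of the path from $p$ to $pw$, then $\ell(w)\le\tau(c)+2R$. By \eqref{eq:milnor}, after increasing $C_1$, we get $|w|\le C_1(1+\tau(c))$. It follows from \eqref{eq:second} that
\[
\sum_{w\in W}\rho^{|w|}|\nabla r(w)|\le2\int_\Ch C_1^2(1+\tau)^2\rho^{C_1(1+\tau)}\,d\mu.
\]
By \eqref{eq:escape}, this is finite when $0<C_1\log\rho<\delta$. The same bound shows that the integrals $G_{ij}$ converge and justifies exchanging sum and integral in the next step.

\subsection{The Gram matrix}

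For an edge $\eta=\{p,pa\}$ set $x_j(\eta):=h_j(a)\,[p,pa]$. This is well defined, since reversing the edge changes the sign of both factors. By \eqref{eq:squares}, $\sum_\eta x_j(\eta)=I_j(c)$. Summing \eqref{eq:second} therefore gives
\[
\sum_{w\in W}h_i(\wfirst)\,h_j(\wlast)\,\nabla r(w)
=2\int_\Ch\sum_{\eta,\eta'}x_i(\eta)\,x_j(\eta')\,d\mu=2G_{ij},
\]
which is \eqref{eq:gram}.

Finally, let $\xi\in\R^m$ be non-zero. Then $\sum_j\xi_ja_j$ is a non-zero class in $H_1(\Sigma;\R)$. Arcs with endpoints on $\partial\Sigma$ span $H_1(\Sigma,\partial\Sigma;\R)$, so by Lefschetz duality one of them has non-zero intersection number with this class. That arc is homotopic, with fixed endpoints, to a chord. All nearby chords have the same intersection numbers, and they form a set of positive measure. Hence
\[
\sum_{i,j}G_{ij}\xi_i\xi_j=\int_\Ch\Big(\sum_j\xi_jI_j(c)\Big)^2d\mu(c)>0.
\]
This completes the proof of Lemma~\ref{lem:crossings}, and with it the proof of the Theorem.\qed

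\end{document}
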